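\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\wt}[1]{\|#1\|}

\begin{document}

\title[The size of the canonical sheaf]{From increasing subsequences to the size of the canonical sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the stalks of the parity sheaf on a Schubert variety $X_w$ for
$GL_n$, over an arbitrary field, in terms of increasing subsequences of $w$.
In characteristic zero these are the stalks computed by the Braden--MacPherson
sheaf. For almost all $w$ the bound is $2^{O(n^{3/2})}$, uniformly in the
field, while the Bott--Samelson bound is $2^{(1/4+o(1))n^2}$. For flag
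varieties with $m$ steps, where $m$ lies between a constant and $n^{1/5}$, we
show that the largest stalk has dimension $n^{\Theta(nm)}$ over every field.
\end{abstract}

\maketitle

\section{Statement of the Main Results}

A permutation $w$ and a field $k$ determine a sheaf on the Bruhat graph
(\S\ref{sheaves}). Its construction gives no indication of how large the
stalks are. We introduce an elementary statistic of $w$ (\S\ref{statistic})
and show that it controls their size for all fields at once
(\S\ref{results}).

\subsection{The sheaves}\label{sheaves}
For $w\in S_n$, let $X_w$ be the corresponding Schubert variety of complete
flags in $\C^n$. Let $\mathcal E^k_w$ be the indecomposable parity sheaf with
support $X_w$ and coefficients in $k$ \cite{JMW}. We write $P^k_{x,w}$ for the
total dimension of its stalk at the fixed point $x$, and put
\[ h^k(w)=\sum_{x\le w}P^k_{x,w}=\dim \mathbb H^*(X_w,\mathcal E^k_w). \]
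If $k$ has characteristic zero, then $P^k_{x,w}$ is the value at $1$ of the
Kazhdan--Lusztig polynomial $P_{x,w}$, and $h^k(w)=\dim IH^*(X_w)$. Braden and
MacPherson \cite{BM} showed that in this case $P^k_{x,w}$ is the rank at $x$ of
their canonical sheaf on the moment graph of $X_w$. Fiebig and Williamson
\cite{FW} proved the same in odd characteristic.

Positive characteristic is much less well understood than characteristic zero.
The degree conditions of intersection cohomology are no longer available, and
the stalks can depend on $k$ even when its characteristic is exponentially
large in $n$ \cite{W}. The standard estimate valid for every field comes from
the Bott--Samelson resolution:
\[ h^k(w)\le 2^{\ell(w)}. \]
For almost all $w$ the length $\ell(w)$ is $(1/4+o(1))n^2$.

\subsection{Increasing subsequences}\label{statistic}
Write $w$ as the word $w(1)\cdots w(n)$. For an interval
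$I\subset[n]=\{1,\dots,n\}$, let $l_I(w)$ be the length of a longest increasing
subsequence among the letters in the positions $I$.

An interval $I$ with $|I|\ge2$ has two {\em halves}, consisting of its first
$\lceil |I|/2\rceil$ and its last $\lfloor |I|/2\rfloor$ elements. Let $\cD(I)$
be the set of intervals of size at least two obtained from $I$ by halving zero
or more times. Define
\[ L_I(w)=\sum_{J\in\cD(I)}|J|\,l_J(w),\qquad L(w)=L_{[n]}(w). \]

\subsection{The main results}\label{results}

\begin{thm}\label{main}
For every field $k$ and every $w\in S_n$,
\[ h^k(w)\le n!\cdot 8^{\,L(w)+L(w^{-1})}. \]
\end{thm}

For a random permutation $l_J(w)$ has order $\sqrt{|J|}$, so the levels of
$\cD([n])$ contribute a geometric series to $L(w)$. This gives the upper bound
in the next theorem.

\begin{thm}\label{typical}
There is a constant $c>0$ with the following property. For a proportion of
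$w\in S_n$ tending to $1$ as $n\to\infty$, the inequalities
\[ 2^{\,c\,n^{5/4}}\le P^k_{e,w}\le h^k(w)\le 2^{\,181\,n^{3/2}} \]
hold for all fields $k$ simultaneously.
\end{thm}

Thus a typical stalk at $e$ is larger than any fixed power of the number of
vertices of the moment graph. On the other hand $h^k(w)^{1/\ell(w)}$ is
typically close to $1$, even if the characteristic is chosen after $w$.

Let $W(n,m)$ be the set of $w\in S_n$ which are concatenations of at most $m$
decreasing words. The corresponding $X_w$ are the preimages of the Schubert
varieties in the varieties of partial flags
$0\subset F_1\subset\dots\subset F_m=\C^n$. For this family Theorem~\ref{main}
is sharp up to a constant factor in the exponent.

\begin{thm}\label{partial}
There are constants $m_0$ and $c>0$ such that, for every field $k$ and all
$n,m$ with $m_0\le m\le n^{1/5}$,
\[ n^{\,c\,nm}\le \max_{w\in W(n,m)}P^k_{e,w}
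   \le \max_{w\in W(n,m)}h^k(w)\le n^{\,13\,nm}. \]
\end{thm}

\subsection{Remarks on the proof}
The upper bound uses only three formal properties of the stalks, listed in
\S\ref{bases}. They are a variant of the axioms for bases of $\R S_n$ studied
by Goertzen and Williamson \cite{GW} and by Pylyavskyy \cite{Py}.

If both $w$ and $w^{-1}$ have few decreasing runs, then $X_w$ has a resolution
which is a short tower of Grassmannian bundles. Such resolutions go back to
Zelevinsky \cite{Z}. We use only their fixed points (Proposition~\ref{block}).

A typical permutation has about $n/2$ runs, which is too many. However, Knuth
moves inside an interval $I$ reduce the number of runs in $I$ to $l_I(w)$.
Knuth moves preserve structure constants. This is due to Kazhdan and Lusztig
\cite{KL} in characteristic zero, to Jensen \cite{J} in characteristic $p$, and
to Pylyavskyy \cite{Py} in the axiomatic setting. It follows that the moves can
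be undone by multiplying by a single basis element, belonging to the symmetric
group of $I$. Applying this to the two halves of $[n]$ sets up an induction.

For the lower bounds it suffices to treat characteristic zero. Products of
minors pair non-negatively with the Kazhdan--Lusztig basis. This is familiar
from the work of Rhoades and Skandera \cite{RS}, and we deduce it from a
theorem of Billey and Braden \cite{BB}. Each use of Dodgson's condensation
identity then gives an inequality. We arrange a very long chain of these
inequalities within a fixed degree.

\subsection{What is not proved}
We do not close the gap between the exponents $5/4$ and $3/2$ in
Theorem~\ref{typical}. We expect that the upper bound is the correct one. Also,
Theorem~\ref{main} is no better than the Bott--Samelson bound when $w$ has an
increasing subsequence of length comparable to $n$. In particular, we do not
know whether $\max_w h^k(w)=2^{o(n^2)}$ in positive characteristic.

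\section{Positive bases}

\subsection{Definitions and conventions}\label{bases}
The letters $s$ and $t$ denote simple reflections, and $\le$ is the Bruhat
order. Multiplying a permutation on the right rearranges the positions of its
word.

\begin{defn}
A basis $(b_w)_{w\in S_n}$ of $\R S_n$ is {\em positive} if
\begin{enumerate}
\item $b_w\in w+\sum_{x<w}\R_{\ge0}\,x$,
\item every product $b_xb_y$ is a non-negative combination of the basis, and
\item $b_ws=b_w$ when $ws<w$, and $sb_w=b_w$ when $sw<w$.
\end{enumerate}
\end{defn}

The elements $b^k_w=\sum_xP^k_{x,w}\,x$ form the $p$-canonical basis at $q=1$,
where $p$ is the characteristic of $k$. They form a positive basis, and
\begin{equation}\label{compare}
P^k_{x,w}\ge P_{x,w}(1).
\end{equation}
For these facts see \cite[\S4]{JW} and \cite[\S4.1]{JMW}. We use nothing else
about parity sheaves. In characteristic zero we write $C_w$ for $b^k_w$.

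Fix a positive basis. For $a\in\R S_n$, let $[a:b_w]$ be the coordinate of $a$
at $b_w$. Write $a\succeq a'$ if all coordinates of $a-a'$ are non-negative.
Let $\wt{a}$ be the sum of the coefficients of $a$ in the basis of
permutations. Then $\wt{aa'}=\wt a\,\wt{a'}$, and $a\succeq a'$ implies
$\wt a\ge\wt{a'}$. Note that $\wt{b^k_w}=h^k(w)$.

For an interval $I$, let $S_I\subset S_n$ be the group of permutations of $I$.
The $b_z$ with $z\in S_I$ form a positive basis of $\R S_I$. If $\iota$ is the
linear map with $\iota(x)=x^{-1}$, then the elements $\iota(b_{w^{-1}})$ form
another positive basis of $\R S_n$. So every statement about positive bases has
a {\em mirror} statement, with left and right exchanged.

A {\em composition} $\alpha$ of an interval is a partition of it into
subintervals, called blocks. Let $S_\alpha$ be the product of the symmetric
groups of the blocks, $w_\alpha$ its longest element, and $\Sigma_\alpha$ the
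sum of its elements.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The $b_w$ such that $w$ decreases on each block of $\alpha$ form a
basis of the right $S_\alpha$-invariants in $\R S_n$. Moreover
$b_{w_\alpha}=\Sigma_\alpha$.
\item[(b)] Suppose $a\succeq0$ is supported on $\{x\mid x\le w\}$. Then
$[a:b_w]$ is the coefficient of the permutation $w$ in $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements in (a) are invariant by (3), and there is one for each coset. The
element $b_{w_\alpha}$ is invariant, is supported on $S_\alpha$, and has
coefficient $1$ at $w_\alpha$. So it equals $\Sigma_\alpha$.

For (b), if $[a:b_y]>0$ then $y$ lies in the support of $a$ by (1), so $y\le w$.
Among these $b_y$, only $b_w$ involves $w$.
\end{proof}

\subsection{Knuth moves}
Let $s,t$ be adjacent simple reflections. Let $D(s,t)$ be the set of $w$ with
$ws<w<wt$. For $w\in D(s,t)$, exactly one of $ws$ and $wt$ lies in $D(t,s)$;
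call it $w^*$. The passage from $w$ to $w^*$ is a Knuth move. The proof of the
next lemma is that of \cite[\S3.1]{Py}.

\begin{lemma}\label{knuth}
If $y,z\in D(s,t)$ and $a\in\R S_n$, then $[ab_y:b_z]=[ab_{y^*}:b_{z^*}]$.
\end{lemma}

\begin{proof}
Let $V_s$ and $V_t$ be the left ideals of elements fixed on the right by $s$ and
by $t$. Put $V=V_s\cap V_t$. By Lemma~\ref{basic}(a), the quotients $V_s/V$ and
$V_t/V$ have bases indexed by $D(s,t)$ and $D(t,s)$.

The element $(1+s)(1+t)(1+s)-(1+s)$ is the sum of the elements of
$\langle s,t\rangle$, and likewise with $s$ and $t$ exchanged. Hence right
multiplication by $b_t=1+t$ and by $b_s=1+s$ gives mutually inverse
isomorphisms between these two left modules. Both have non-negative matrices,
so both matrices are monomial.

Take $w\in D(s,t)$. After exchanging $s$ with $t$ and $w$ with $w^*$ if
necessary, we may assume that $w^*=wt>w$. Then $[b_wb_t:b_{w^*}]=1$ by
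Lemma~\ref{basic}(b). So the isomorphisms exchange the classes of $b_w$ and
$b_{w^*}$. They commute with left multiplication by $a$, which gives the lemma.
\end{proof}

We need the following standard facts about the Robinson--Schensted
correspondence; see \cite{F} and \cite[\S3.1]{Py}.
\begin{itemize}
\item Two permutations are related by Knuth moves if and only if they have the
same insertion tableau. This tableau determines the left descents, and it has
$l_{[n]}(w)$ columns.
\item The recording tableau determines the right descents. The recording
tableau of $w^*$ is determined by that of $w$.
\item Inversion exchanges the two tableaux.
\end{itemize}

We also need that the recording tableau of $w$ determines every $l_J(w)$.
Indeed, permutations with the same recording tableau are related by dual Knuth
moves. Such a move exchanges the letters $i$ and $i+1$ when $i-1$ or $i+2$
stands between them. If both exchanged letters have positions in $J$, then the
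standardized subword on $J$ undergoes a dual Knuth move. Otherwise that subword
is unchanged. In both cases its shape is preserved.

\subsection{Factorization}

\begin{prop}\label{factor}
Let $w\in S_n$ and let $I$ be an interval. There are a composition $\lambda$ of
$I$ with $l_I(w)$ blocks, and elements $w'\in wS_I$ and $z\in S_I$, such that
\begin{enumerate}
\item[(a)] $w'$ and $z^{-1}$ decrease on each block of $\lambda$,
\item[(b)] $w'$ has the same insertion tableau as $w$,
\item[(c)] $l_J(z)=l_J(w)$ for every interval $J\subset I$, and
\item[(d)] $\wt{b_w}\le \wt{b_{w'}}\,\wt{b_z}/|S_\lambda|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be the insertion tableau of the subword of $w$ on $I$. Let the sizes of
the blocks of $\lambda$ be the column lengths of $T$. Obtain $w'$ from $w$ by
replacing this subword with the column reading word of $T$. Then $w'$ decreases
on the blocks of $\lambda$, and some sequence of Knuth moves inside $I$ carries
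$w'$ to $w$. This gives (b).

The subwords of $w'$ and $w_\lambda$ on $I$ have the same recording tableau,
namely the one filled column by column. So the same sequence of moves can be
applied to $w_\lambda$, and the two subwords have equal recording tableaux at
every stage. Let $z$ be the result. Then (c) holds. Also $z$ has the same left
descents as $w_\lambda$, which completes (a).

By Lemma~\ref{basic}(a) we have $b_{w'}b_{w_\lambda}=|S_\lambda|\,b_{w'}$.
Apply Lemma~\ref{knuth} at each move, always with $a=b_{w'}$. We obtain
$[b_{w'}b_z:b_w]=|S_\lambda|$. Hence $b_{w'}b_z\succeq|S_\lambda|\,b_w$, which
gives (d).
\end{proof}

\section{Permutations with few runs}

\subsection{A product of shuffles}

\begin{prop}\label{block}
Let $\alpha$ and $\beta$ be compositions of $[n]$ with $m$ and $m'$ blocks.
Suppose that $w^{-1}$ decreases on the blocks of $\alpha$ and that $w$ decreases
on the blocks of $\beta$. Then for any positive basis,
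\[ \wt{b_w}\le \min(|S_\alpha|,|S_\beta|)\cdot 2^{\,n(m+m')}. \]
\end{prop}

\begin{proof}
By mirror symmetry it is enough to prove the bound with $|S_\beta|$. Write
$\alpha_i$ and $\beta_j$ for the sizes of the blocks. Let $E_i$ be the union of
the first $i$ blocks of $\alpha$. For $\sigma\in S_n$, let $F_j(\sigma)$ be the
set of the first $\beta_1+\dots+\beta_j$ letters of $\sigma$. Put
$r_{ij}=|E_i\cap F_j(w)|$, with $r_{0j}=0$.

The element $w$ is the longest element of $S_\alpha wS_\beta$. So the rank
description of the Bruhat order takes the form
\begin{equation}\label{rank}
\sigma\le w\iff |E_i\cap F_j(\sigma)|\ge r_{ij}\ \text{ for all } i,j.
\end{equation}
For $1\le i\le m$ and $1\le j<m'$, let
$K_{ij}=\{r_{i-1,j}+1,\dots,r_{i,j+1}\}$. Then
$|K_{ij}|\le\alpha_i+\beta_{j+1}$, so $\sum|K_{ij}|\le n(m+m')$.

We construct a random permutation $\sigma$, starting from the identity. For
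$j=m'-1,\dots,1$, and within each $j$ for $i=1,\dots,m$, shuffle uniformly the
letters in the positions $K_{ij}$. At the end, shuffle each block of $\beta$.
The law $\pi\in\R S_n$ of $\sigma$ is a product of positive multiples of
elements $\Sigma_\gamma$. Hence $\pi\succeq0$ and $\wt\pi=1$.

Let $V_{ij}$ be the set of the first $r_{ij}$ letters just after step $(i,j)$.
Put $V_{0j}=\emptyset$ and $V_{i,m'}=E_i$. Just before step $(i,j)$, each of
\[ V_{i'j}\ \ (i'<i),\qquad V_{i',j+1}\ \ (i'\ge i),\qquad V_{mj'}\ \ (j'>j) \]
is the set of letters in a prefix of the current word. This follows by
induction, because these prefixes have length at most $r_{i-1,j}$ or at least
$r_{i,j+1}$, and so step $(i,j)$ does not change their sets of letters.
Therefore, given the earlier steps, $V_{ij}$ is uniformly distributed among the
sets of size $r_{ij}$ with
\[ V_{i-1,j}\subset V_{ij}\subset V_{i,j+1}, \]
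and at the end $F_j(\sigma)=V_{mj}$.

It follows that $V_{ij}\subset E_i\cap F_j(\sigma)$. By \eqref{rank} we always
have $\sigma\le w$. With probability at least $2^{-\sum|K_{ij}|}$ we have
$V_{ij}=E_i\cap F_j(w)$ for all $i$ and $j$. In that case the last shuffle
produces $w$ with probability $1/|S_\beta|$. By Lemma~\ref{basic}(b),
\[ \pi\succeq 2^{-n(m+m')}|S_\beta|^{-1}\,b_w. \]
Applying $\wt{\cdot}$ gives the result.
\end{proof}

\subsection{Examples}
Take $w=4231$, with $\alpha$ and $\beta$ each consisting of two blocks of size
two. Then $K_{11}=\{1,2\}$ and $K_{21}=\{2,3,4\}$. The probability of reaching
$w$ is $\frac12\cdot\frac13\cdot\frac14$, so the proof gives $h^k(w)\le24$. The
interval $[e,w]$ has $20$ elements, and $P_{x,w}=1+q$ at the four elements
$x\le2143$. By \eqref{compare}, $h^k(w)=24$ for every field.

Next let $n=m^2$, and define $w(am+b+1)=n-bm-a$ for $0\le a,b<m$. This is an
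involution which decreases on $m$ blocks. Its length is $(1/4+o(1))n^2$, but
Proposition~\ref{block} gives $h^k(w)\le (m!)^m\,4^{\,n^{3/2}}$.

\section{Proofs}

\subsection{The main theorem}
We prove Theorem~\ref{main} for an arbitrary positive basis, with $\wt{b_w}$ in
place of $h^k(w)$.

\begin{lemma}\label{onesided}
Let $w\in S_I$. Suppose that $w^{-1}$ decreases on the blocks of a composition
$\alpha$ of $I$ with $l_I(w)$ blocks. Then
$\wt{b_w}\le|S_\alpha|\,8^{L_I(w)}$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. The case $|I|=1$ is trivial. Let $I_1$ and $I_2$ be
the halves of $I$. Apply Proposition~\ref{factor} to $w$ and $I_1$. The
resulting element $w'$ agrees with $w$ on $I_2$. Apply the proposition again, to
$w'$ and $I_2$. We obtain $w''\in S_I$, compositions $\lambda_1,\lambda_2$, and
elements $z_1\in S_{I_1}$, $z_2\in S_{I_2}$, with
\[ \wt{b_w}\le\wt{b_{w''}}\cdot\frac{\wt{b_{z_1}}}{|S_{\lambda_1}|}
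   \cdot\frac{\wt{b_{z_2}}}{|S_{\lambda_2}|}. \]
By parts (a) and (c) of the proposition, the induction hypothesis applies to
each $z_i$. It bounds the two fractions by $8^{L_{I_1}(w)}$ and
$8^{L_{I_2}(w)}$.

By part (b), $w''$ has the same left descents as $w$, so its inverse decreases on
the blocks of $\alpha$. Also $w''$ decreases on the blocks of $\lambda_1$ and
$\lambda_2$. The number of these blocks is
$l_{I_1}(w)+l_{I_2}(w)\le2l_I(w)$. Proposition~\ref{block} gives
\[ \wt{b_{w''}}\le|S_\alpha|\,8^{|I|\,l_I(w)}. \]
Since $L_I(w)=|I|\,l_I(w)+L_{I_1}(w)+L_{I_2}(w)$, the lemma follows.
\end{proof}

Now let $w\in S_n$ be arbitrary, and apply Proposition~\ref{factor} with
$I=[n]$. Lemma~\ref{onesided} gives $\wt{b_z}\le|S_\lambda|\,8^{L(w)}$. The
inverses of $w'$ and $w$ have the same recording tableau, so they have the same
numbers $l_J$. The mirror of Lemma~\ref{onesided} therefore gives
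$\wt{b_{w'}}\le|S_\lambda|\,8^{L(w^{-1})}$. Thus
\[ \wt{b_w}\le|S_\lambda|\,8^{L(w)+L(w^{-1})}, \]
which proves Theorem~\ref{main}. \qed

\subsection{The upper bounds}
There are fewer than $n$ intervals in $\cD([n])$, and they lie on at most
$\lceil\log_2n\rceil$ levels. Those on level $j\ge0$ are disjoint and have size
at most $2n/2^j$. Hence
\[ \sum_{J\in\cD([n])}|J|\le n\lceil\log_2n\rceil,\qquad
   \sum_{J\in\cD([n])}|J|^{3/2}\le n\sum_{j\ge0}\sqrt{2n/2^j}\le5n^{3/2}. \]

Let $w$ be uniformly random and let $|J|=N$. For an integer
$u>6\sqrt N+\log_2n$, the probability that $l_J(w)\ge u$ is at most
\[ \binom Nu\frac1{u!}\le\Big(\frac{e^2N}{u^2}\Big)^u\le4^{-u}\le n^{-2}. \]
So with probability at least $1-2/n$, both $L(w)$ and $L(w^{-1})$ are at most
$30n^{3/2}+n\lceil\log_2n\rceil^2$. This event does not involve $k$. For large
$n$, Theorem~\ref{main} now gives the upper bound in Theorem~\ref{typical}.

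If $w\in W(n,m)$, then neither $w$ nor $w^{-1}$ has an increasing subsequence of
length $m+1$. Hence $L(w)$ and $L(w^{-1})$ are at most
$nm\lceil\log_2n\rceil$, and
\[ h^k(w)\le n!\,(2n)^{6nm}\le n^{13nm}. \]
This is the upper bound in Theorem~\ref{partial}.

\subsection{Products of minors}
By \eqref{compare}, it is enough to prove the lower bounds in characteristic
zero. We use four known results.

\begin{enumerate}
\item[(K1)] $P_{x,w}(1)\le P_{e,w}(1)$ for all $x$ \cite{I,BM}. In particular
$P_{e,w}(1)\ge\wt{C_w}/n!$.

\item[(K2)] Let $(I_1,\dots,I_f)$ and $(J_1,\dots,J_f)$ be partitions of $[n]$
into arbitrary subsets with $|I_i|=|J_i|$. Use the increasing bijections to
identify $\{\sigma\mid\sigma(J_i)=I_i\text{ for all }i\}$ with
$W'=\prod_iS_{|I_i|}$. Then the restriction of $\sigma\mapsto P_{\sigma,w}(1)$
to this set is a non-negative integer combination of the functions
$x\mapsto P^{W'}_{x,y}(1)$, $y\in W'$ \cite[\S4.3]{BB}.

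\item[(K3)] If $w$ contains the pattern $u$, then
$P_{e,w}(1)\ge P_{e,u}(1)$ \cite{BB}.

\item[(K4)] The $C_w$ with $l_{[n]}(w)\le m$ span the sum of the isotypic
components of $\R S_n$ whose Young diagrams have at most $m$ rows. This follows
from the description of the two-sided cells; see \cite{G}, or
\cite[Theorems 3.10 and 3.11]{Py}.
\end{enumerate}

Let $(x_{ab})$ be a square matrix of indeterminates. Consider the polynomials of
degree $\alpha_a$ in row $a$ and degree $\beta_b$ in column $b$, for all $a$ and
$b$. Let $N$ be their total degree. Regard $\alpha$ and $\beta$ as compositions
of $[N]$, allowing empty blocks. Let $\rho(i)$ and $\gamma(i)$ be the indices of
the blocks of $\alpha$ and $\beta$ which contain $i$. For $\sigma\in S_N$ put
\[ x^\sigma=\prod_{i=1}^N x_{\rho(\sigma(i)),\gamma(i)}. \]
This identifies the monomials of the given degrees with the double cosets
$S_\alpha\backslash S_N/S_\beta$. If $w$ is longest in its double coset, then
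$P_{\sigma,w}$ depends only on the double coset of $\sigma$. So there is a linear
functional $\Lambda_w$ on these polynomials with
\[ \Lambda_w(x^\sigma)=P_{\sigma,w}(1). \]

\begin{lemma}\label{minors}
Let $\Pi$ be a product of minors with the given degrees. Then $\Lambda_w(\Pi)$ is
an integer, and $0\le\Lambda_w(\Pi)\le\wt{C_w}$.
\end{lemma}

\begin{proof}
Choose partitions $(I_i)$ and $(J_i)$ of $[N]$ such that $\rho$ maps $I_i$
bijectively to the rows of the $i$th minor, and $\gamma$ maps $J_i$ bijectively
to its columns. These bijections are increasing. In the notation of (K2) we
therefore have
\[ \Pi=\sum_{\sigma\in W'}\operatorname{sgn}_{W'}(\sigma)\,x^\sigma. \]
This gives the integrality and the upper bound. The sum
$\sum_x\operatorname{sgn}_{W'}(x)P^{W'}_{x,y}(1)$ equals $1$ if $y=e$. It
vanishes otherwise, since $y$ then has a descent. So (K2) gives the lower bound.
\end{proof}

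\subsection{Condensation}
A minor is {\em solid} if its rows are consecutive and its columns are
consecutive.

\begin{prop}\label{condense}
There is an integer constant $C$ with the following property. Let $m\ge12$ and
$r\ge2$ be integers, and put $M=rm$. Then there are products $\Pi,\Pi'$ of solid
minors of size at most $m$ of a $2M\times2M$ matrix, and an integer $\kappa$,
such that
\begin{enumerate}
\item[(a)] $\Pi$ and $\Pi'$ have the same row and column degrees, and total degree
$N\le CM^4$,
\item[(b)] each minor occurs in $\Pi'$ with exponent at most $2Cr^2$,
\item[(c)] $\kappa\ge r^{M^4m/32}$, and $\Pi-\kappa\Pi'$ is a sum of products of
minors.
\end{enumerate}
\end{prop}

By Lemma~\ref{minors}, for any $w\in S_N$ which is longest in its double coset,
part (c) implies
\begin{equation}\label{use}
\Lambda_w(\Pi')\ne0\ \Longrightarrow\ \wt{C_w}\ge\kappa.
\end{equation}

\begin{proof}
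For an integer point $p=(a,b,j)$ of the box $B=[1,M]^2\times[1,m]$, let
$\Delta_p$ be the solid minor of size $j$ with upper left entry $x_{ab}$. Put
\[ u_1=(1,0,0),\quad v_1=(0,1,0),\quad u_2=(0,0,1),\quad v_2=(1,1,-1), \]
and $d=u_1+v_1=u_2+v_2$. Dodgson's identity reads
\[ \Delta_p\Delta_{p+d}=\Delta_{p+u_1}\Delta_{p+v_1}+\Delta_{p+u_2}\Delta_{p+v_2}. \]

Put $K=r^2$. A {\em move at $p$} changes a product of minors by the replacement
\[ (\Delta_p\Delta_{p+d})^K\ \longmapsto\
   (\Delta_{p+u_1}\Delta_{p+v_1})^{K-1}\,\Delta_{p+u_2}\Delta_{p+v_2}. \]
It preserves the row and column degrees. By the binomial theorem, the old
product equals $K$ times the new product plus a sum of products of minors. So it
is enough to find a long sequence of moves.

Write $\nabla_uf(q)=f(q)-f(q-u)$. If $f(p)$ moves are made at each $p$, then the
exponent of $\Delta_q$ changes by $(Df)(q)$, where
\[ D=-(K-1)\nabla_{u_1}\nabla_{v_1}-\nabla_{u_2}\nabla_{v_2}. \]
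Note that $\sup|Df|\le4K\sup|f|$.

Fix a smooth function $\phi\colon\R^3\to[0,1]$ which is supported in
$[\frac14,\frac34]^3$ and equals $1$ on $[\frac13,\frac23]^3$. Put
\[ g(a,b,j)=\phi(a/M,\,b/M,\,j/m). \]
There is an integer $A$, depending only on the second derivatives of $\phi$, with
\[ |\nabla_{u_1}\nabla_{v_1}g|\le A/M^2,\qquad
   |\nabla_{u_2}\nabla_{v_2}g|\le A/m^2=AK/M^2. \]
Hence $|Dg|\le2AK/M^2$. Put $C=2A+9$ and
\[ \Pi=\prod_{p\in B}\Delta_p^{CK}. \]
Its degree is at most $CK\cdot M^2m\cdot m=CM^4$.

We make moves in rounds $h=1,\dots,M^2$. In round $h$, make one move at each $p$
with $\lfloor hg(p)\rfloor>\lfloor(h-1)g(p)\rfloor$, in any order. Since
$m\ge12$, all the minors involved are indexed by points of $B$.

At any moment in round $h$, the function $f$ counting the moves made so far
satisfies $|f-hg|\le2$. Therefore
\[ |Df|\le h\,|Dg|+8K\le(2A+8)K=(C-1)K. \]
So every exponent stays between $K$ and $2CK$. In particular each move can be
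carried out. Let $\Pi'$ be the final product. Then (a) and (b) hold.

There are at least $(M/3-1)^2(m/3-1)\ge M^2m/64$ points with $g(p)=1$, and a move
is made at each of them in every round. The total number $\nu$ of moves is thus
at least $M^4m/64$. Taking $\kappa=K^\nu$ gives (c).
\end{proof}

\subsection{The lower bound in Theorem \ref{partial}}
Apply Proposition~\ref{condense} with $m-1$ in place of $m$, and with
\[ r=\big\lfloor (n/C)^{1/4}/(m-1)\big\rfloor. \]
Recall that $m_0\le m\le n^{1/5}$. If $m_0$ is large, then $r\ge n^{1/25}\ge2$ and
$n/(16C)\le M^4\le n/C$. Hence $N\le n$ and $\kappa\ge n^{c_1nm}$, for an absolute
constant $c_1>0$.

Choose a real $2M\times 2M$ matrix $X$ of rank $m-1$ whose minors of size at most
$m-1$ are all nonzero. Then $\Pi'(X)\ne0$. Consider
\[ \xi=\sum_{\sigma\in S_N}x^\sigma(X)\,\sigma=\sum_wc_wC_w. \]
This element is invariant under $S_\alpha$ on the left and $S_\beta$ on the
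right. By Lemma~\ref{basic}(a) and its mirror, $c_w\ne0$ only if $w$ is longest
in its double coset.

Since $X$ has rank $m-1$, the function $\sigma\mapsto x^\sigma(X)$ is a matrix
coefficient of $(\R^{m-1})^{\otimes N}$. By Schur--Weyl duality and (K4),
$c_w\ne0$ only if $l_{[N]}(w)\le m-1$. Finally,
\[ \Pi'(X)=\sum_wc_w\Lambda_w(\Pi'), \]
because the corresponding identity holds for each monomial. By \eqref{use}, there
is a $w\in S_N$ with $l_{[N]}(w)\le m-1$ and $\wt{C_w}\ge\kappa$.

Apply Proposition~\ref{factor} to this $w$, with $I=[N]$. Both $w'$ and $z^{-1}$
lie in $W(N,m-1)$. Since $\wt{C_z}=\wt{C_{z^{-1}}}$, one of these two
permutations, say $y$, satisfies $\wt{C_y}\ge\kappa^{1/2}$.

Append the letters $n,n-1,\dots,N+1$ to the word of $y$. This multiplies $C_y$ by
the sum of the elements of $S_{\{N+1,\dots,n\}}$, and it produces an element
$\tilde y\in W(n,m)$. By (K1),
\[ P_{e,\tilde y}(1)\ge\kappa^{1/2}/n!\ge n^{c_1nm/4}, \]
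provided that $m_0\ge4/c_1$. This completes the proof of Theorem~\ref{partial}.
\qed

\subsection{The lower bound in Theorem \ref{typical}}
Apply Proposition~\ref{condense} with $r=2$ and
$m=\lfloor\delta n^{1/4}\rfloor$, where $\delta>0$ is a small constant chosen
below. The matrix has size $4m$, and $\kappa\ge2^{m^5/2}$.

Let $\prod x_{ab}^{H_{ab}}$ be the product of the diagonal terms of the minors in
$\Pi'$. An entry lies on the diagonal of at most $m^2$ solid minors of size at
most $m$. So $H_{ab}\le8Cm^2$. Let $y\in S_N$ be the longest element of the
double coset corresponding to this monomial.

Among the terms of a minor, the diagonal term has the largest degree in every
upper left rectangle of the matrix, and it is the only term with this property.
By \eqref{rank}, every other term in the expansion of $\Pi'$ is $\pm x^\sigma$
with $\sigma\not\le y$. Hence $\Lambda_y(\Pi')=1$, and \eqref{use} gives
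$\wt{C_y}\ge\kappa$.

Let $u$ be any element of $S_\alpha yS_\beta$. The element
$\Sigma_\alpha C_u\Sigma_\beta\succeq0$ is supported on
$\{\sigma\mid\sigma\le y\}$, and its coefficient at $y$ is at least $1$. By
Lemma~\ref{basic}(b) and (K1),
\begin{equation}\label{coset}
P_{e,u}(1)\ge\wt{C_u}/N!\ge\kappa/(N!)^3.
\end{equation}

Now let $w\in S_n$ be uniformly random. Divide $[n]$ into $4m$ consecutive
intervals $U_1,\dots,U_{4m}$, each of size at least $n/(8m)$. The number of
$i\in U_b$ with $w(i)\in U_a$ is hypergeometric, with mean
\[ \mu_{ab}\ge\frac n{64m^2}\ge\frac{m^2}{64\delta^4}. \]
Choose $\delta$ so that the right side is at least $16Cm^2$. By the Chernoff
bound, this number is less than $\mu_{ab}/2$ with probability at most
$e^{-\mu_{ab}/8}$. So with probability tending to $1$, it is at least $H_{ab}$ for
all $16m^2$ pairs $(a,b)$.

On this event, select $H_{ab}$ such positions $i$ for each pair $(a,b)$. They form
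a pattern $u$ of $w$ which lies in $S_\alpha yS_\beta$; in particular $N\le n$. By
(K3) and \eqref{coset},
\[ P_{e,w}(1)\ge2^{m^5/2}/(n!)^3\ge2^{\,c\,n^{5/4}} \]
for a suitable $c>0$ and all large $n$. With \eqref{compare}, this completes the
proof of Theorem~\ref{typical}. \qed

\end{document}
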